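\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{pretheorem}{Theorem}
\renewcommand{\thepretheorem}{\Alph{pretheorem}}
\newtheorem{lemma}{Lemma}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[On Suzuki's theorem for a prime power plus a power]
{On Suzuki's theorem for the sum of\\ a prime power and a power in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_{k,\ell}(N)$ count the solutions of $N=p^k+n^\ell$ with the weight $\log p$.
Suzuki (2018) obtained an asymptotic formula for the sum of $R_{k,\ell}(N)$
over a short interval $(X,X+H]$; for a prime plus a square, it allows $H=X^{0.337}$.
We give a short proof of his theorem for all $k\ge1$ and $\ell\ge2$, with the same error term.
Poisson summation and the analysis of oscillatory integrals are not needed,
and the optimization of the exponents reduces to one elementary inequality.
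One of the restrictions on $H$ disappears along the way.
\end{abstract}
\maketitle

\section{Introduction}

Fix integers $k\ge1$ and $\ell\ge2$, and let
\[
R(N)=R_{k,\ell}(N)=\sum_{p^k+n^\ell=N}\log p,
\]
where $p$ runs over primes and $n$ over positive integers.
We ask how small $H$ may be in the asymptotic formula
\begin{equation}
\label{asymp}
\sum_{X<N\le X+H}R(N)
=CHX^{\frac1k+\frac1\ell-1}+O\bigl(HX^{\frac1k+\frac1\ell-1}B^{-1}\bigr).
\end{equation}
Here $4\le H\le X$,
\[
C=\frac{1}{k\ell}\frac{\Gamma(\frac1k)\Gamma(\frac1\ell)}{\Gamma(\frac1k+\frac1\ell)},\qquad
B=\exp\left(c\left(\frac{\log X}{\log\log X}\right)^{\frac13}\right),
\]
and both $c>0$ and the implicit constant may depend on $k,\ell$
and the number $\epsilon>0$ in the ranges below.

The case $(k,\ell)=(1,2)$ goes back to Conjecture~H of Hardy and Littlewood~\cite{HL},
which predicts the size of $R_{1,2}(N)$ itself.
By the work of Mikawa~\cite{Mikawa} and of Perelli and Pintz~\cite{PP},
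the prediction is correct for almost all $N\in(X,X+H]$ when $H\ge X^{\frac12+\epsilon}$.
Using the circle method, Languasco and Zaccagnini~\cite{LZ1} established \eqref{asymp}
in this case for $X^{\frac12}B^{-1}\le H\le X^{1-\epsilon}$.
In \cite[Theorem~3]{LZ2} they treated $\frac1k+\frac1\ell<1$,
with very small values of $p^k$ and $n^\ell$ excluded, in the range
\[
X^{1-\theta_{LZ}+\epsilon}\le H\le X^{1-\epsilon},\qquad
\theta_{LZ}=\min\left(\frac5{6k},\frac1\ell\right).
\]

To state the result of Suzuki~\cite{Suzuki}, put $r=k/\ell$ and
\begin{align*}
\lambda_1&=
\begin{cases}
\frac{\ell}{2(\ell-1)}&(2\le\ell\le3),\\[1mm]
\frac{3\ell^2+2\sqrt3\,\ell^{3/2}+\ell}{(3\ell-1)^2}&(3\le\ell\le\frac{25}3),\\[1mm]
\frac{5\ell}{4(3\ell-5)}&(\ell\ge\frac{25}3),
\end{cases}\\[1mm]
\lambda_2&=
\begin{cases}
\frac{10}{11}(r+\frac14)&(r\le\frac{31}{96}),\\[1mm]
\frac{10}{49}+\frac27r+\frac47\sqrt{\frac67(r-\frac17)}&(\frac{31}{96}\le r\le\frac58),\\[1mm]
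\frac23(r+\frac12)&(r\ge\frac58).
\end{cases}
\end{align*}
For $k=1$, we read $\frac{k}{\ell(k-1)}$ as $+\infty$.

\begin{pretheorem}[{Suzuki~\cite[Theorem~2]{Suzuki}}]
\label{thm:Suzuki}
Let $k\ge1$ and $\ell\ge2$ be integers and let $\epsilon>0$.
Then \eqref{asymp} holds for $X^{1-\theta+\epsilon}\le H\le X^{1-\epsilon}$,
where $\theta=\max(\theta_A,\theta_B)$ and
\[
\theta_A=\min\left(\frac{\lambda_1}k,\frac{\lambda_2}k,\frac{k}{\ell(k-1)}\right),\qquad
\theta_B=\min\left(\frac5{12k},\frac{k}{\ell(k-1)}\right).
\]
\end{pretheorem}

For $(k,\ell)=(1,2)$, this gives $1-\theta=\frac{32-4\sqrt{15}}{49}=0.3368\ldots$.
Ogihara~\cite{Ogihara} later carried Suzuki's argument over to the sum of a prime and a square-full number.
We know of no other proof of Theorem~\ref{thm:Suzuki}.
The purpose of this paper is to give a simpler one.
It shows, at no extra cost, that $\lambda_1$ can be replaced by $1$.

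\begin{theorem}
\label{thm:main}
Let $k\ge1$ and $\ell\ge2$ be integers and let $\epsilon>0$.
Then \eqref{asymp} holds for $X^{1-\theta^*+\epsilon}\le H\le X^{1-\epsilon}$, where
\[
\theta^*=\min\left(\frac\lambda k,\frac{k}{\ell(k-1)}\right),\qquad
\lambda=\min\left(1,\max\left(\frac5{12},\lambda_2\right)\right).
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}.
Section~\ref{sec:comparison}, which the proofs do not use, shows that $\theta^*\ge\theta_{LZ}$
and that $\theta^*$ is best possible when $k\ge2$ and $\ell\ge k+10$.

We keep Suzuki's outline, which extends Hoheisel's method~\cite{Hoheisel}:
use the explicit formula, find cancellation in the sum over $n$, and count zeros.
We also use the same classical facts about the zeros.
The core of \cite{Suzuki} is an asymptotic expansion of
\[
\frac1\rho\sum_{n^\ell\le X}\bigl((X+H-n^\ell)^{\frac\rho k}-(X-n^\ell)^{\frac\rho k}\bigr)
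\]
for each zero $\rho$. It is obtained from Poisson summation, a binomial series
and estimates for oscillatory integrals, and it leads to three sums over zeros.

Our starting point is that the complications come from the two ends of the range of $n$.
Near $n=0$ the phase has a stationary point, which is the source of $\lambda_1$.
Near $n=X^{1/\ell}$ the phase is singular.
But both ends can be discarded by counting integers, provided that this is done
\emph{before} the zeros are introduced.
(This localization is the one in \cite{LZ2}. It is discussed in \cite[Remark~1]{Suzuki},
but is not used in the proof there.)
On the remaining range, we write the above difference as an integral over $[X,X+H]$,
and van der Corput's second derivative test bounds the integrand at once.
No expansion is required, and only one sum over zeros appears.
It is controlled by one inequality, Lemma~\ref{lem:exponent},
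which covers $\theta_A$ and $\theta_B$ together.
So we also avoid a separate appeal to the prime number theorem in short intervals,
and all numerical comparisons of exponents.

\section{Notation and conventions}

We write $\Lambda$ for the von Mangoldt function,
$\psi(x)=\sum_{m\le x}\Lambda(m)$ and $e(x)=e^{2\pi ix}$.
The non-trivial zeros $\rho=\beta+i\gamma$ of the Riemann zeta function are counted with multiplicity;
they all satisfy $|\gamma|\ge1$.
The number of those with $\beta\ge\alpha$ and $|\gamma|\le K$ is $N(\alpha,K)$.

Implicit constants may depend on $k,\ell,\epsilon$.
In proving Theorem~\ref{thm:main}, we may suppose that $\epsilon\le1/\ell$ and that $X$ is large.
Put
\[
L=\log X,\quad P=X^{\frac1k},\quad Y=X^{\frac1\ell}=P^r,\quad
M=\frac{HPY}X,\quad D=B^{2k\ell}.
\]
Thus the main term in \eqref{asymp} is $CM$.
Any fixed power of $L$ is $O(B)$, and any fixed power of $B$ is $O(X^\epsilon)$.
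The constant $c$ is chosen at the end of the proof.

The hypothesis on $H$ in Theorem~\ref{thm:main} is assumed until the end of Section~\ref{sec:proof}.
We use it in the form
\begin{equation}
\label{hyp}
X^\epsilon\le\frac XH\le P^\lambda X^{-\epsilon},\qquad
H^{\frac1k}=\frac MY\left(\frac XH\right)^{1-\frac1k}\le MX^{-\frac\epsilon2}.
\end{equation}
The range of $n$ that we keep, and the saving that we obtain on it, are
\[
J=\left\{t>0:\frac XD\le t^\ell\le X-\frac XD\right\},\qquad
w(K)=\min\left(1,\ K^{-\frac12}+\frac{K^{\frac12}}Y\right).
\]

\section{Preliminary lemmas}

The first three lemmas are classical, and they are the only results we quote.

\begin{lemma}[{Explicit formula \cite[Theorem~12.5]{MV}}]
\label{lem:explicit}
If $x,T\ge2$, then
\[
\psi(x)=x-\sum_{|\gamma|\le T}\frac{x^\rho}\rho+O\left(\frac xT(\log xT)^2+\log x\right).
\]
\end{lemma}

\begin{lemma}[{\cite[Theorems~6.1 and~11.1]{Ivic}}]
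\label{lem:zeros}
There are absolute constants $c_0,A>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $|\gamma|\le X$, then $1-\beta\ge\eta$, where $\eta=c_0L^{-\frac23}(\log L)^{-\frac13}$.
\item[(ii)] If $0\le u\le\frac12$ and $K\ge2$, then
\[
N(1-u,K)\ll K^{d(u)}(\log K)^A,\qquad
d(u)=\min\left(\frac{12u}5,\frac{3u}{1+u}\right).
\]
\end{enumerate}
\end{lemma}

Part (i) is the Korobov--Vinogradov zero-free region.
For $u\ge\frac14$ we have $d(u)=\frac{3u}{1+u}$, and (ii) is Ingham's estimate~\cite{Ingham}.
For $u\le\frac14$ we have $d(u)=\frac{12u}5$,
which is at least Huxley's exponent $\frac{3u}{2-3u}$ from \cite{Huxley}.

\begin{lemma}[{van der Corput \cite[Theorem~2.2]{GK}}]
\label{lem:vdC}
Let $f$ be a real $C^2$ function on an interval $I$ of length $|I|$,
with $0<\mu\le|f''|\le\kappa\mu$ on $I$. Then
\[
\sum_{n\in I}e(f(n))\ll\kappa|I|\mu^{\frac12}+\mu^{-\frac12}+1,
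\]
with an absolute implicit constant.
\end{lemma}

Lemma~\ref{lem:vdC} is an elementary consequence of the Kusmin--Landau inequality;
its proof in \cite{GK} needs no Poisson summation.
The next lemma contains all our work with the exponents.

\begin{lemma}
\label{lem:exponent}
If $0\le u\le\frac12$ and $1\le K\le P^\lambda$, then
\[
K^{d(u)}w(K)\le2K^{\frac u\lambda}.
\]
\end{lemma}
\begin{proof}
We begin with two facts. The first is
\begin{equation}
\label{d_bound}
d(u)-\frac12\le\frac{3u}{1+u}-\frac12=u-\frac{(1-u)(1-2u)}{2(1+u)}\le u.
\end{equation}
The second is
\begin{equation}
\label{lambda2}
\lambda_2=\min_{\frac14\le u\le\frac12}\frac{u+r}{d(u)+\frac12}.
\end{equation}
Indeed, with $z=7u+1\in[\frac{11}4,\frac92]$, the quotient equals
$\frac2{49}\bigl(z+7r+5+\frac{42r-6}z\bigr)$.
It is least at $z=\frac{11}4$ if $r\le\frac{31}{96}$,
at $z=\sqrt{42r-6}$ if $\frac{31}{96}\le r\le\frac58$,
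and at $z=\frac92$ if $r\ge\frac58$.
Its values there are the three expressions defining $\lambda_2$.

If $\lambda=\frac5{12}$, the lemma follows from $d(u)\le\frac{12}5u$ and $w(K)\le1$.
Otherwise $\frac5{12}<\lambda\le\min(1,\lambda_2)$, and we claim that
\begin{equation}
\label{d_bound2}
d(u)-\frac u\lambda\le\frac r\lambda-\frac12.
\end{equation}
For $u\ge\frac14$ this follows from \eqref{lambda2}.
For $u\le\frac14$ the left-hand side is $(\frac{12}5-\frac1\lambda)u$,
which is at most its value at $u=\frac14$, so the claim holds there too.
Since $Y=P^r\ge K^{r/\lambda}$, we conclude from \eqref{d_bound} and \eqref{d_bound2} that
\[
K^{d(u)}w(K)\le K^{d(u)-\frac12}+K^{d(u)+\frac12-\frac r\lambda}
\le K^u+K^{\frac u\lambda}\le2K^{\frac u\lambda}.\qedhere
\]
\end{proof}

\section{Preliminary reduction}

In this section we extract the main term and discard the integers $n\notin J$.
Consider the plane region
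\[
\Omega=\{(x,t):x,t>0,\ X<x^k+t^\ell\le X+H\}.
\]
Let $I(t)=\{x:(x,t)\in\Omega\}$, and let $h(t)$ be the length of this interval.

\begin{lemma}
\label{lem:reduction}
We have
\[
\sum_{X<N\le X+H}R(N)=CM+E+O(MB^{-1}),\qquad
E=\sum_{n\in J}\Bigl(\sum_{m\in I(n)}\Lambda(m)-h(n)\Bigr).
\]
\end{lemma}
\begin{proof}
Write
\begin{equation}
\label{split}
\sum_{X<N\le X+H}R(N)=\sum_{n\ge1}h(n)+\sum_{n\ge1}\Bigl(\sum_{p\in I(n)}\log p-h(n)\Bigr).
\end{equation}
For $t\le Y$, by \eqref{hyp} and $\lambda\le1$,
\begin{equation}
\label{h_lower}
h(t)=\frac1k\int_X^{X+H}(Q-t^\ell)^{\frac1k-1}\,dQ\gg\frac{HP}X\ge X^\epsilon.
\end{equation}
For $t\ge Y$, we have $I(t)=(0,h(t)]$ and $h(t)=\max(X+H-t^\ell,0)^{1/k}$.
So $h$ is non-decreasing up to $t=Y$, where it equals $H^{1/k}$, and is non-increasing afterwards.
Hence, for every interval $U\subset(0,\infty)$,
\begin{equation}
\label{sum_int}
\sum_{n\in U}h(n)-\int_Uh(t)\,dt\ll H^{\frac1k}\le MX^{-\frac\epsilon2}.
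\end{equation}

\emph{The main term.}
Let $a=\frac1k+\frac1\ell$.
By Euler's beta integral, the part of the first quadrant with $x^k+t^\ell\le Q$ has area
$Q^a\int_0^1(1-t^\ell)^{1/k}dt=CQ^a/a$.
Thus $\Omega$ has area $C\int_X^{X+H}Q^{a-1}dQ=CM(1+O(H/X))$.
By \eqref{sum_int}, the first sum on the right of \eqref{split} is $CM+O(MX^{-\epsilon/2})$.

\emph{The terms with $n\notin J$.}
If $(x,t)\in\Omega$ and $t\notin J$, then either $x^k\le H+X/D\le2X/D$ or $t^\ell\le X/D$.
For each $x$ with $x^k\le2X/D$, the values of $t$ with $(x,t)\in\Omega$
form an interval of length $O(HY/X)$, by the mean value theorem.
So the first alternative accounts for an area $O(MD^{-1/k})$.
Exchanging the roles of $x$ and $t$, we see that the second accounts for $O(MD^{-1/\ell})$.
Now \eqref{sum_int} gives
\[
\sum_{n\notin J}h(n)\ll MB^{-2}.
\]
Each $I(n)$ contains $O(h(n))$ integers:
for $n\le Y$ by \eqref{h_lower}, and for $n>Y$ because $I(n)=(0,h(n)]$.
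Therefore the terms with $n\notin J$ contribute $O(MLB^{-2})$ to the last sum in \eqref{split}.

\emph{The terms with $n\in J$.}
For $\nu\ge2$, the interval $I(n)$ contains at most $h(n)^{1/\nu}+1$ perfect $\nu$-th powers,
since $x^{1/\nu}$ is subadditive.
Prime powers $p^\nu\in I(n)$ have $\nu\ll L$, so by \eqref{h_lower},
\[
\sum_{m\in I(n)}\Lambda(m)-\sum_{p\in I(n)}\log p
\ll L^2h(n)^{\frac12}\ll L^2X^{-\frac\epsilon2}h(n).
\]
The sum of these errors is $O(ML^2X^{-\epsilon/2})$, and the lemma follows.
\end{proof}

\section{Cancellation over the $\ell$-th powers}

On $J$, the second derivative of the phase has a fixed size up to powers of $D$.
This is all we need.

\begin{lemma}
\label{lem:cancel}
For every non-trivial zero $\rho$ and every $Q\in[X,X+H]$,
\[
\sum_{n\in J}(Q-n^\ell)^{\frac\rho k-1}\ll D^4X^{\frac\beta k-1}Yw(|\gamma|).
\]
\end{lemma}
\begin{proof}
The summand is $(Q-n^\ell)^{\frac\beta k-1}e(f(n))$, where
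\[
f(t)=\frac\gamma{2\pi k}\log(Q-t^\ell),\qquad
f''(t)=-\frac{\gamma\ell}{2\pi k}\cdot\frac{t^{\ell-2}\bigl((\ell-1)Q+t^\ell\bigr)}{(Q-t^\ell)^2}.
\]
For $t\in J$ we have $(\ell-1)Q+t^\ell\asymp X$, as well as
\[
\frac X{DY^2}\le t^{\ell-2}\le\frac X{Y^2},\qquad \frac XD\le Q-t^\ell\le2X.
\]
Hence $D^{-1}|\gamma|Y^{-2}\ll|f''(t)|\ll D^2|\gamma|Y^{-2}$.
Lemma~\ref{lem:vdC}, with $\kappa\ll D^3$, and the trivial bound show that
\[
\sum_{n\in I}e(f(n))\ll\min\Bigl(Y,\ D^3\bigl(|\gamma|^{\frac12}+Y|\gamma|^{-\frac12}\bigr)\Bigr)
\le D^3Yw(|\gamma|)
\]
for every interval $I\subset J$.
The factor $(Q-t^\ell)^{\frac\beta k-1}$ is positive, monotonic and at most $DX^{\frac\beta k-1}$ on $J$,
so partial summation finishes the proof.
\end{proof}

\section{Completion of the proof}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction}, we have to show that $E\ll MB^{-1}$.
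Take $T=X^{1+\frac\epsilon2}/H$. By \eqref{hyp} and $\lambda\le1$,
\begin{equation}
\label{T_range}
2\le T\le T^{\frac1\lambda}\le PX^{-\frac\epsilon2}.
\end{equation}
For $n\in J$, the endpoints $(X-n^\ell)^{1/k}$ and $(X+H-n^\ell)^{1/k}$ of $I(n)$ lie in $[2,2P]$.
We apply Lemma~\ref{lem:explicit} at both of them, subtract, and sum over $n$. This gives
\[
E=-\frac1k\sum_{|\gamma|\le T}\int_X^{X+H}\sum_{n\in J}(Q-n^\ell)^{\frac\rho k-1}\,dQ
+O\left(\frac{YPL^2}T\right).
\]
By Lemma~\ref{lem:cancel},
\begin{equation}
\label{E_bound}
E\ll MD^4Z+ML^2X^{-\frac\epsilon2},\qquad
Z=\sum_{|\gamma|\le T}P^{\beta-1}w(|\gamma|).
\end{equation}

The zeros are symmetric about the critical line,
so those with $\beta\ge\frac12$ supply at least half of $Z$.
By Lemma~\ref{lem:zeros}(i), they are covered by $O(L^2)$ boxes
\[
K\le|\gamma|\le2K,\qquad u-\frac1L\le1-\beta\le u,
\]
with $1\le K\le T$ and $\eta\le u\le\frac12$.
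In such a box, $P^{\beta-1}w(|\gamma|)\ll P^{-u}w(K)$.
By Lemma~\ref{lem:zeros}(ii), Lemma~\ref{lem:exponent} and \eqref{T_range}, its contribution to $Z$ is
\[
\ll L^AP^{-u}K^{d(u)}w(K)
\ll L^A\bigl(K^{\frac1\lambda}/P\bigr)^u
\le L^AX^{-\frac{\epsilon\eta}2}.
\]
We now choose $c=c_0\epsilon/(16k\ell+4)$, so that $X^{\epsilon\eta/2}=B^{8k\ell+2}=D^4B^2$.
Then $D^4Z\ll L^{A+2}B^{-2}\ll B^{-1}$, and \eqref{E_bound} gives $E\ll MB^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Suzuki}]
Each of the three expressions for $\lambda_1$ is at most $1$ in its range;
for the middle one, note that it equals $(\sqrt3-\ell^{-1/2})^{-2}$.
Hence $\lambda\ge\min(\lambda_1,\lambda_2)$.
Since also $\lambda\ge\frac5{12}$, we have $\theta^*\ge\max(\theta_A,\theta_B)$,
and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Comparison of the exponents}
\label{sec:comparison}

We close by recording what is gained from the removal of $\lambda_1$.
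By \eqref{d_bound} and \eqref{lambda2},
$\lambda_2$ is at least the minimum of $\frac{u+r}{u+1}$ on $[\frac14,\frac12]$. Therefore
\begin{equation}
\label{lambda_lower}
\lambda\ge\min\left(1,\frac{1+4r}5\right)\ge\min(1,r).
\end{equation}
It follows that $\theta^*\ge\min(\frac1k,\frac1\ell)\ge\theta_{LZ}$ for every pair $(k,\ell)$.
The exponent $\theta^*$ can exceed both earlier ones: for $(k,\ell)=(3,4)$, we have
$\theta=0.219\ldots$, $\theta_{LZ}=\frac14$ and $\theta^*=\frac5{18}$.

Finally, let $k\ge2$ and $\ell\ge k+10$. Then \eqref{lambda_lower} gives
\[
\lambda\ge\frac{\ell+4k}{5\ell}\ge\frac{k+2}\ell\ge\frac{k^2}{\ell(k-1)},
\qquad\text{so that}\qquad
\theta^*=\frac k{\ell(k-1)}.
\]
No larger exponent is admissible here.
To see this, take $X=n^\ell$ and $H=X^{1-\tau}$ with a fixed $\tau\in(\theta^*,1)$, and let $n\to\infty$.
This single value of $n$ contributes $\sum_{p^k\le H}\log p\gg H^{1/k}$ to the left-hand side of \eqref{asymp},
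while $H^{1/k}/M=X^{\tau(1-\frac1k)-\frac1\ell}$ tends to infinity.

\end{document}
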